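\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newcommand{\pf}{\noindent{\bf Proof:\ \ }}
\newcommand{\fim}{\hfill $\rule{2.5mm}{2.5mm}$\medskip}
\newcommand{\Oh}{\mathcal O}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
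\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Sharp forms of Dimca's inequality for the Tjurina number of a reducible curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hefez and Hernandes proved Dimca's conjectured upper bound for the Tjurina number of a union of two complex plane curves, and asked which curves attain it. We show that these are exactly the quasihomogeneous ones. We estimate the gap from both sides, with optimal constants, by means of the trace of the Jacobian ideal. We also find all the values that $\mu-\tau$ can take on two curves and their union, and all the curves for which the bound fails in positive characteristic. Finally, we extend the bound and its equality case to complete intersection curves in any dimension, provided that one of the two parts is a complete intersection, and we show that this proviso cannot be dropped.
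\end{abstract}

\section{Introduction}

Let $C$ be a reduced algebroid curve over an algebraically closed field $\mathbb K$, with branches $C_1,\ldots,C_r$. A partition $J\cup K$ of $\{1,\ldots,r\}$ into non-empty sets splits $C$ into two curves $C_J$ and $C_K$. We write $\iota=\mathrm I(C_J,C_K)$ for the length of the scheme $C_J\cap C_K$. For $\mathbb K=\C$, the Milnor number $\mu=2\delta-r+1$ satisfies
\begin{equation}\label{milnor}
\mu(C)=\mu(C_J)+\mu(C_K)+2\iota-1
\end{equation}
in any embedding dimension (see \cite{BG}). The corresponding behaviour of the Tjurina number is measured by
$$\Delta=\Delta(C_J,C_K):=\tau(C_J)+\tau(C_K)+2\iota-\tau(C).$$

Dimca \cite[Conjecture 1.7]{Dimca} conjectured that complex plane curves satisfy
\begin{equation}\label{dimca}
\tau(C)\leq\tau(C_J)+\tau(C_K)+2\iota-1,
\end{equation}
that is, $\Delta\geq1$. This was proved by Hefez and Hernandes \cite{HH}, who refined a formula of \cite{Bayer} expressing $\tau(C)$ through value sets. They gave quasihomogeneous curves for which \eqref{dimca} is an equality, and posed the problem of describing all curves with this property. For two equisingular branches with high contact, $\tau(C)$ was later computed by Almir\'on and Hernandes \cite{AH}. Related formulas for foliations are given in \cite{FGS}, and Fitting ideals of the Tjurina ideal are studied in \cite{DS}. We are not aware of an earlier general improvement of \eqref{dimca}.

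Section 2 is valid in every characteristic. There we attach a module of finite length to a two-generated fractional ideal of a reducible plane curve, and compare its length with the colength of its Fitting ideal.

In Section 3 this is applied to the Jacobian ideal. Let $\lambda$ be the length of the scheme of common zeros, on $C_J\cap C_K$, of the vector fields tangent to $C$. We obtain the following (Theorem \ref{twosided}, Corollary \ref{charp} and Example \ref{constants}).

\smallskip
\noindent{\bf Theorem A.} {\it For a plane curve in any characteristic,
$$\tau(C_J)+\tau(C_K)+2\iota-\lambda\ \leq\ \tau(C)\ \leq\ \tau(C_J)+\tau(C_K)+2\iota-\tfrac23\lambda,$$
and both coefficients of $\lambda$ are optimal. Inequality \eqref{dimca} fails if and only if $\mathbb K$ has characteristic $p>0$ and, in suitable coordinates, $C$ has an equation in $\mathbb K[[X^p,Y]]$.}
\smallskip

In Section 4 we take $\mathbb K=\C$, solve the problem of \cite{HH}, and find the best possible inequality among the numbers $\epsilon=\mu-\tau$ of the three curves (Theorems \ref{equality} and \ref{range}). In these terms \eqref{dimca} reads $\epsilon(C)\geq\epsilon(C_J)+\epsilon(C_K)$.

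\smallskip
\noindent{\bf Theorem B.} {\it For a complex plane curve, \eqref{dimca} is an equality if and only if $C$ is quasihomogeneous. A triple $(a,b,e)$ of non-negative integers is of the form $(\epsilon(C_J),\epsilon(C_K),\epsilon(C))$ if and only if
$$e\geq a+b+\min\{a,1\}+\min\{b,1\}.$$}

We also give the optimal bound for a partition into any number of parts, and the topological bound $\Delta\geq\rank\,(\mathrm I(C_j,C_k))_{j\in J,\,k\in K}$.

Since the formula of \cite{Bayer} concerns complete intersections, one may ask whether \eqref{dimca} holds for them too. Sections 5 and 6 give the answer, with $\tau=\dim T^1$ (Theorems \ref{ci} and \ref{counter}).

\smallskip
\noindent{\bf Theorem C.} {\it Let $C$ be a complex complete intersection curve. If $C_J$ is a complete intersection, then \eqref{dimca} holds, with equality if and only if $C$ is quasihomogeneous and $C_K$ is a complete intersection. Without the hypothesis on $C_J$, the number $\Delta$ is not bounded from below.}

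\section{Fractional ideals of a union of two curves}

We use the notation of \cite{HH}. Thus $(\Oh,\fm)$ is the local ring of $C$, with normalization $\tO$ and total ring of fractions $\K=\K_J\times\K_K$, and $\nu_i$ is the valuation of $C_i$. A fractional ideal is a finitely generated $\Oh$-submodule $\I\subset\K$ containing a non-zero divisor. Its projections $\I_J$ and $\I_K$ are fractional ideals of the local rings $\Oh_J$ and $\Oh_K$ of $C_J$ and $C_K$. We put $\I^{-1}=\Oh:\I$, and call $\tr\I=\I\,\I^{-1}\subseteq\Oh$ the \emph{trace} of $\I$. Lengths are denoted by $\ell$. For a non-zero divisor $h\in\Oh$ we have the standard equalities
\begin{equation}\label{basic}
\ell\left(\frac{\Oh_J\times\Oh_K}{\Oh}\right)=\iota,\qquad
\ell\left(\frac{\I}{h\I}\right)=\ell\left(\frac{\Oh}{h\Oh}\right)=\sum_i\nu_i(h).
\end{equation}

Let $R=\mathbb K[[X,Y]]$. Recall that $\Fitt_0M$ is the ideal of maximal minors of a presentation matrix of $M$.

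\begin{lema}\label{fitting}
If an $R$-module $M$ of finite length is the cokernel of a map $\alpha\colon R^4\to R^2$, then
$$\ell(M)\leq\ell(R/\Fitt_0M)\leq\tfrac32\,\ell(M).$$
\end{lema}
\pf We may assume that $n=\ell(M)>0$. A pair $(A,B)$ of commuting $n\times n$ matrices makes $\mathbb K^n$ into a $\mathbb K[X,Y]$-module, presented by the matrix $(X-A\,|\,Y-B)$. Let $c(A,B)$ be the colength of the ideal of its maximal minors. Among these minors are the monic polynomials $\det(X-A)$ and $\det(Y-B)$. So $c$ is the fibre dimension of a coherent sheaf on the variety of commuting pairs, and is upper semicontinuous. It equals $n$ on the open set where $A$ has $n$ distinct eigenvalues. The variety is irreducible by the theorem of Motzkin and Taussky \cite{MT}, hence $c\geq n$ everywhere. The first inequality follows by taking for $A,B$ the actions of $X,Y$ on $M$.

We next show that
\begin{equation}\label{sym}
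\ell(R/\Fitt_0M)=\ell(S^2M),
\end{equation}
where $S^2$ is the second symmetric power. Let $z$ be a $2\times4$ matrix of indeterminates. Let $G$ be the quotient of $R[z]$ by the $2\times2$ minors of $z$, localized at the maximal ideal generated by $X,Y$ and the entries of $z-\alpha$. The Eagon--Northcott resolution \cite[A2.6]{Eis} shows that $G$ is Cohen--Macaulay of dimension $7$, and the dual of its last map shows that the canonical module of $G$ is $\omega=S^2(\coker z)$. If $\fq\subset G$ is generated by the eight entries of $z-\alpha$, then
$$G/\fq=R/\Fitt_0M,\qquad \omega/\fq\omega=S^2M.$$
After a general $\mathbb K$-linear change of these generators, the first seven form a system of parameters. Dividing by them, we get an Artinian ring $\overline G$ with canonical module $\overline\omega\simeq\Hom_{\mathbb K}(\overline G,\mathbb K)$. The eighth generator acts on $\overline G$ and $\overline\omega$ by transposed linear maps, so the two cokernels have the same dimension. This is \eqref{sym}.

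Finally, let $m_1,m_2$ generate $M$, and let $\fa,\fb$ be the annihilators of $m_1$ and of $M/Rm_1$. Then $\ell(M)=\ell(R/\fa)+\ell(R/\fb)$. The successive quotients of $0\subset Rm_1^2\subset m_1M\subset S^2M$ are cyclic and are killed by $\fa$, $\fa+\fb$ and $\fb$, respectively. As $\ell(R/(\fa+\fb))\leq\frac12\ell(M)$, we get $\ell(S^2M)\leq\frac32\ell(M)$.
\fim

Until the end of Section 4, $C$ is a plane curve with equation $F=fg\in R$, where $f$ and $g$ define $C_J$ and $C_K$. For $u,v\in R^2$ we write $u\wedge v\in R$ for their determinant.

\begin{prop}\label{module}
Let $\I=a\Oh+b\Oh$ be a fractional ideal. Let $D$, $D_J$, $D_K$ be the kernels of the surjections from $R^2$ onto $\I$, $\I_J$, $\I_K$ given by $(a,b)$. They are free of rank two, and have bases with determinants $fg$, $f$, $g$, respectively. The module $M=D_J/(D+fR^2)$ satisfies
$$\ell(M)=\iota-\ell\left(\frac{\I_J\times\I_K}{\I}\right),\qquad
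\frac{R}{\Fitt_0M}=\frac{\Oh}{\langle f,g\rangle+\tr\I}.$$
\end{prop}
\pf The three fractional ideals have depth one, so the kernels are free of rank two. The order of the determinant of a basis at a height one prime of $R$ is the length of the localized cokernel. This is $1$ at the branches of the corresponding curve and $0$ elsewhere, which gives the determinants.

Since $D=D_J\cap D_K$, we have $(\I_J\times\I_K)/\I\simeq R^2/(D_J+D_K)$. Since $fR^2\subset D_J$, we have $D_J\cap(D_K+fR^2)=D+fR^2$. Hence the sequence
$$0\to M\to\I_K/f\I_K\to R^2/(D_J+D_K)\to0$$
is exact. Its middle term has length $\iota$ by \eqref{basic}, and the first formula follows.

Let $\mathfrak s\subseteq R$ be generated by the coordinates of the elements of $D$. As $D_J$ has a basis of determinant $f$, the ideal $f\Fitt_0M$ is generated by the $u\wedge v$ with $u,v\in D+fR^2$. So it equals $\langle fg,f^2\rangle+f\mathfrak s$, that is,
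\begin{equation}\label{fitt}
\Fitt_0M=\langle f,g\rangle+\mathfrak s.
\end{equation}
As $a\K+b\K=\K$, the relations between $a$ and $b$ over $\K$ are the pairs $(zb,-za)$ with $z\in\K$. Such a pair lies in $\Oh^2$ exactly when $z\in\I^{-1}$. Therefore $\mathfrak s\Oh=\tr\I$.
\fim

\section{Two-sided bounds for plane curves}

Let $\J(F)=\langle F_X,F_Y\rangle\Oh$ be the Jacobian ideal, whose colength is $\tau(C)$. We identify $(A,B)\in R^2$ with the vector field $A\partial_X+B\partial_Y$. For a reduced $h\in R$, let $D(h)=\{\theta\in R^2;\ \theta(h)\in\langle h\rangle\}$ be Saito's module of tangent vector fields \cite{Saito80}.

We have $\J(F)_J=g\J(f)$ and $\J(F)_K=f\J(g)$. For $(a,b)=(F_X,F_Y)$, the kernels in Proposition \ref{module} are $D(F)$, $D(f)$ and $D(g)$. From now on we put
$$M=\frac{D(f)}{D(F)+fR^2},\qquad
\lambda=\ell\left(\frac{\Oh}{\langle f,g\rangle+\tr\J(F)}\right).$$
By \eqref{fitt}, this is the number $\lambda$ of the Introduction.

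\begin{teo}\label{twosided}
One has $\Delta=\ell(M)$ and $\frac23\lambda\leq\Delta\leq\lambda$.
\end{teo}
\pf As in \cite{Bayer,HH}, we compare $\J(F)$ with the product of its projections. Computing the colength of $\J(F)$ in $\Oh_J\times\Oh_K$ in two ways, by \eqref{basic} we get
$$\iota+\tau(C)=(\tau(C_J)+\iota)+(\tau(C_K)+\iota)+\ell\left(\frac{\J(F)_J\times\J(F)_K}{\J(F)}\right).$$
By Proposition \ref{module}, $\Delta=\ell(M)$ and $\lambda=\ell(R/\Fitt_0M)$. Since $D(f)$ is free of rank two and $D(F)+fR^2$ has four generators, Lemma \ref{fitting} applies.
\fim

For instance, if $f$, $g$ and all vector fields tangent to $C$ have order at least $s$, then $\Delta\geq s(s+1)/3$. The theorem also gives a new proof of \eqref{dimca} and decides its validity in every characteristic.

\begin{cor}\label{charp}
One always has $\Delta\geq0$. Moreover, $\Delta=0$ if and only if $\mathbb K$ has characteristic $p>0$ and, in suitable coordinates, $C$ has an equation in $\mathbb K[[X^p,Y]]$.
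\end{cor}
\pf By Theorem \ref{twosided} and \eqref{fitt}, $\Delta\geq 0$, with equality if and only if some $\theta\in D(F)$ does not vanish at the origin. If $F\in\mathbb K[[X^p,Y]]$, then $\partial_X$ is such a field.

Conversely, given such a $\theta$, we may assume that $\theta(X)=1$. Put
$$\rho(h)=\sum_{0\leq i<p}\frac{(-X)^i}{i!}\,\theta^i(h),$$
where in characteristic zero the sum runs over all $i\geq0$. Then $\theta(\rho(h))$ is a multiple of $\theta^p(h)$ in characteristic $p$, and is zero in characteristic zero. In the first case $\theta^p$ is an element of $D(F)$ that kills $X$, so $\theta^p(Y)=\theta\wedge\theta^p\in\langle F\rangle$. Replacing the coordinate $Y$ by $\rho(Y)$, we get $\theta(Y)\in\langle F\rangle$ in both cases. Hence $\partial_X\in D(F)$, and we may take $\theta=\partial_X$. Now $\rho(F)$ is the product of $F$ by a unit, and is killed by $\partial_X$. In characteristic $p$ it lies in $\mathbb K[[X^p,Y]]$. In characteristic zero it lies in $\mathbb K[[Y]]$, which is impossible for a curve with two or more branches.
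\fim

\begin{ex}\label{constants}
If $C_J$ is smooth, then $D(f)/fR^2$ is cyclic. So is $M$, and $\Delta=\lambda$.

To see that $\frac23$ cannot be increased, let $\mathbb K=\C$ and put
$$P_j=Y^n-jX^{2n},\quad Q_j=X^n-jY^{2n},\quad f=XYP_1Q_1,\quad g=P_2Q_2.$$
The fields $e_1=Q_1(X\partial_X+2Y\partial_Y)$ and $e_2=P_1(2X\partial_X+Y\partial_Y)$ lie in $D(f)$ and have determinant $-3f$, so they form a basis of it. Likewise, $Q_2e_1$ and $P_2e_2$ form a basis of $D(F)$. Each ideal $\langle P_j,Q_k\rangle$ equals $\fq=\langle X^n,Y^n\rangle$. By \eqref{fitt}, $\Fitt_0M\subset\fq^2$, so $\lambda\geq3n^2$.

Let $D'=P_1Q_1\langle X\partial_X,Y\partial_Y\rangle=\langle P_1e_1,Q_1e_2\rangle$, which contains $fR^2$. The image of $D'$ in $M$ is a quotient of $D'/(gD'+fR^2)\simeq R/\langle g,Y\rangle\oplus R/\langle g,X\rangle$, of length $6n$. The quotient of $M$ by this image is $(R/\fq)^2$. Thus $\Delta\leq2n^2+6n$, and $\Delta/\lambda\to\frac23$ as $n\to\infty$.
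\end{ex}

\section{The equality case and the optimal inequality}

From here on $\mathbb K=\C$. With $\epsilon=\mu-\tau$, formula \eqref{milnor} gives
\begin{equation}\label{eps}
\Delta-1=\epsilon(C)-\epsilon(C_J)-\epsilon(C_K).
\end{equation}
By K. Saito's theorem \cite{Saito71}, a plane curve has $\epsilon=0$ if and only if it is quasihomogeneous; this includes the smooth ones. Let $\kappa(f)$ be the least order of an element of the ideal $\langle f_X,f_Y\rangle:f$ of $R$. Thus $\kappa(f)=0$ if and only if $\epsilon(C_J)=0$.

We use three properties of the Grothendieck residue $\Res_{f,g}\colon R\to\C$ (see \cite[Chapter 5]{GH}; it depends only on finite jets, so it is defined for formal series). It is linear and vanishes on $\langle f,g\rangle$. It sends $f_Xg_Y-f_Yg_X$ to the intersection multiplicity of $f$ and $g$. Finally, $\Res_{uf,vg}(uvh)=\Res_{f,g}(h)$ whenever $uf$ and $vg$ are coprime.

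\begin{prop}\label{residue}
One has
$$\Delta\geq1+\kappa(f)+\kappa(g)\qquad\mbox{and}\qquad\Delta\geq\rank\,(\mathrm I(C_j,C_k))_{j\in J,\,k\in K}.$$
\end{prop}
\pf For $\theta\in D(f)$ and $\eta\in D(g)$, put $\beta(\theta,\eta)=\Res_{f,g}(\theta\wedge\eta)$. If $\theta\in fR^2$, then $f$ divides $\theta\wedge\eta$. If $\theta\in D(F)\subset D(g)$, then $g$ divides it. So $\beta$ is a bilinear form on $M\times D(g)$, and $\beta(h\theta,\eta)=\beta(\theta,h\eta)$ for $h\in R$.

The Hamiltonian field $H_f=f_Y\partial_X-f_X\partial_Y$ lies in $D(f)$, and $H_f\wedge\theta=\theta(f)$ for all $\theta$. Write $H_f=a_1\theta_1+a_2\theta_2$ in a basis of $D(f)$ with $\theta_1\wedge\theta_2=f$. Then $a_1f=\theta_2(f)$ and $a_2f=-\theta_1(f)$, so $a_1,a_2\in\langle f_X,f_Y\rangle:f$. Hence $H_f\in\langle X,Y\rangle^{\kappa(f)}D(f)$, and similarly for $g$. Since $\beta(H_f,H_g)=\iota\neq0$, we conclude that
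$$\langle X,Y\rangle^{\kappa(f)+\kappa(g)}M\neq0.$$
By Nakayama's lemma, $\Delta=\ell(M)\geq1+\kappa(f)+\kappa(g)$.

Let $f_j$ and $g_k$ be the irreducible factors of $f$ and $g$. We have $(f/f_j)H_{f_j}\in D(f)$ and $(g/g_k)H_{g_k}\in D(g)$, and the value of $\beta$ on this pair is $\Res_{f_j,g_k}(H_{f_j}\wedge H_{g_k})=\mathrm I(C_j,C_k)$. As the rank of $\beta$ is at most $\ell(M)$, the second inequality follows.
\fim

The next theorem solves the problem of \cite{HH}, for the bound \eqref{dimca} (take $s=2$) and for its branch by branch version (take $s=r$).

\begin{teo}\label{equality}
Let $J_1\cup\cdots\cup J_s$ be a partition of $\{1,\ldots,r\}$ into $s\geq2$ non-empty sets. Then $\epsilon(C)=\sum_i\epsilon(C_{J_i})$ if and only if $C$ is quasihomogeneous. If exactly $q\geq1$ of the curves $C_{J_i}$ are not quasihomogeneous, then
\begin{equation}\label{parts}
\epsilon(C)\geq\sum_{i=1}^s\epsilon(C_{J_i})+s+q-2.
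\end{equation}
\end{teo}
\pf By \eqref{eps} and Proposition \ref{residue}, for a union of two curves we have
\begin{equation}\label{two}
\epsilon(C_J\cup C_K)\geq\epsilon(C_J)+\epsilon(C_K)+\min\{\epsilon(C_J),1\}+\min\{\epsilon(C_K),1\}.
\end{equation}
Suppose that $q\geq1$. Start with a part having $\epsilon>0$ and add the others one at a time. By \eqref{two}, all partial unions have $\epsilon>0$. So each of the $s-1$ steps produces an excess of at least $1$, and $q-1$ of them an excess of at least $2$. This proves \eqref{parts}. It also shows that, for $q\geq1$, the equality fails and $C$ is not quasihomogeneous. For $q=0$, the equality says that $\epsilon(C)=0$.
\fim

One family of curves shows that these inequalities are optimal. The computation of its Tjurina numbers is an instance of G\'omez-Mont's formula for the index of a vector field \cite{GM}, which we carry out directly.

\begin{lema}\label{family}
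For each integer $c\geq2$ there are infinitely many smooth branches such that the union of any $m\geq1$ of them has $\epsilon=\max\{m-c,0\}$.
\end{lema}
\pf Put $k=c-1$. For $t\in\C\setminus\{0\}$, the curve $Y^2=t^2(X^2+Y^k)^3$ has a branch
$$Y=\varphi_t(X)=tX^3+\cdots,$$
as one sees by setting $Y=X^3V$ and applying the implicit function theorem. Let $\theta=A\partial_X+B\partial_Y$, where
$$A=X^2+\left(1-\tfrac{3k}2\right)Y^k,\qquad B=3XY.$$
Since $\theta(Y)=3XY$ and $\theta(X^2+Y^k)=2X(X^2+Y^k)$, the field $\theta$ is tangent to all these curves, hence to their branches.

Let $F=\prod_{i=1}^m(Y-\varphi_{t_i}(X))$, with distinct $t_i$. In $\Oh$ we have $AF_X+BF_Y=0$, and therefore $A\J(F)=F_Y\langle A,B\rangle\Oh$. On each branch, $A$ has order $2$ and $F_Y$ has order $3(m-1)$. Taking colengths and using \eqref{basic},
$$2m+\tau(C)=3m(m-1)+\ell(R/\langle A,B,F\rangle).$$
As $X^3\in\langle A,B\rangle$, we have $\langle A,B,F\rangle=\langle A,XY,Y^m\rangle$. For $m\leq k$ this is $\langle X^2,XY,Y^m\rangle$, of colength $m+1$. For $m>k$ it is $\langle A,XY\rangle$, of colength $c+1$. Since $\mu(C)=3m(m-1)-m+1$, we obtain $\epsilon(C)=m-\min\{m,c\}$.
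\fim

\begin{teo}\label{range}
A triple $(a,b,e)$ of non-negative integers equals $(\epsilon(C_J),\epsilon(C_K),\epsilon(C))$ for some plane curve if and only if $e\geq a+b+\min\{a,1\}+\min\{b,1\}$. Moreover, \eqref{parts} is attained for every $s\geq2$ and all prescribed values $\epsilon(C_{J_i})$, not all zero.
\end{teo}
\pf The condition is necessary by \eqref{two}. For the converse, let $n=e-a-b$ and assume that $a\geq b$. If $n=0$, the triple is $(0,0,0)$, which comes from a node. Otherwise we form $C_J$ and $C_K$ from disjoint sets of branches of Lemma \ref{family}. If $b>0$, then $n\geq2$; take $c=n$, and sets of $a+c$ and $b+c$ branches. If $b=0$, take $c=n+1$, and sets of $a+c$ and $n$ branches.

For the last assertion take $c=2$. Use $a_i+2$ branches for a part with prescribed value $a_i>0$, and one branch for each remaining part. The union has $\epsilon=\sum a_i+2q+(s-q)-2$.
\fim

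\section{Complete intersection curves}

For a reduced curve with ideal $\fA\subset\C[[X_1,\ldots,X_n]]$, let $\Theta$ be the module of $\C$-derivations of $\Oh$ and let $N=\Hom(\fA,\Oh)$. The Tjurina number is the length of the module $T^1$ in the exact sequence
$$0\to\Theta\to\Oh^n\to N\to T^1\to0.$$
Let $\Omega=\Oh\,\dd\Oh$ be the module of differentials modulo torsion, a submodule of $\widetilde\Omega=\tO\,\dd\tO$. After choosing a generator of $\K\,\dd\Oh$, we regard $\Omega$ and $\Theta=\Omega^{-1}$ as fractional ideals. The subscripts $J,K$ on $\fA,\Theta,N,\Omega$ refer to the objects of the curves $C_J$, $C_K$. Derivations extend to $\K$ and kill its idempotents, so $\Theta\subset\Theta_J\times\Theta_K$.

Suppose from now on that $C$ is a complete intersection. We use the following known facts.
\begin{itemize}
\item[(a)] $\tau(C)$ is the colength of the Jacobian ideal, and $\tau(C)=\delta+\ell(\widetilde\Omega/\Omega)$ (see \cite{Bayer}).
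\item[(b)] $\tau(C)=\mu(C)$ if and only if $C$ is quasihomogeneous \cite{GMP}.
\item[(c)] $\fa_J:=\fA_K/\fA=\Oh\cap(\K_J\times0)=\Hom_\Oh(\Oh_J,\Oh)$ is a canonical ideal of $\Oh_J$, of colength $\iota$. Thus $\fa_J:\fa_J=\Oh_J$, and $\I\mapsto\fa_J:\I$ is an inclusion reversing involution on fractional ideals of $\Oh_J$ that preserves lengths of quotients \cite{HK}. The same holds for $\fa_K:=\fA_J/\fA$ in $\Oh_K$, and for $\I\mapsto\I^{-1}$ in $\Oh$.
\end{itemize}

Restriction embeds $N_J$ in $\Hom(\fA,\Oh_J)$ with finite colength, because $\fA=\fA_J$ at the generic points of $C_J$. The first part of the next lemma is the familiar compatibility of linkage \cite{PS} with deformations.

\begin{lema}\label{linked}
The colengths of $N_J$ in $\Hom(\fA,\Oh_J)$ and of $N_K$ in $\Hom(\fA,\Oh_K)$ are equal. If $\gamma$ is their common value, then
$$\Delta=\ell\left(\frac{\Theta_J\times\Theta_K}{\Theta}\right)+\iota-2\gamma.$$
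\end{lema}
\pf The module $N$ is free of rank $n-1$, and maps onto $N\otimes\Oh_J=\Hom(\fA,\Oh_J)$. An element $\phi\in N$ defines a flat deformation $\Oh^\phi$ of $\Oh$ over the dual numbers. The image of $\phi$ lies in $N_J$ exactly when $\Oh^\phi$ has a flat quotient $\Oh_J^\phi$ that lifts $\Oh_J$. In that case
$$\Ext^1_{\Oh^\phi}(\Oh_J^\phi,\Oh)=\Ext^1_{\Oh}(\Oh_J,\Oh)=0,$$
by flatness and because $\Oh$ is Gorenstein. Applying $\Hom(\Oh_J^\phi,-)$ to $0\to\Oh\to\Oh^\phi\to\Oh\to0$, we see that the ideal $\fb=\Hom(\Oh_J^\phi,\Oh^\phi)$ of $\Oh^\phi$ fits in an exact sequence $0\to\fa_J\to\fb\to\fa_J\to0$. So $\Oh^\phi/\fb$ is a flat lifting of $\Oh/\fa_J=\Oh_K$. By symmetry, $N_J$ and $N_K$ have the same preimage in $N$, and the colengths agree.

The map $(\Oh_J\times\Oh_K)^n\to N\otimes(\Oh_J\times\Oh_K)$ has kernel $\Theta_J\times\Theta_K$ and a cokernel of length $\tau(C_J)+\tau(C_K)+2\gamma$. As a complex it contains $\Oh^n\to N$, and the two terms of the quotient have lengths $n\iota$ and $(n-1)\iota$. The snake lemma gives
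$$\ell\left(\frac{\Theta_J\times\Theta_K}{\Theta}\right)+\tau(C)-\big(\tau(C_J)+\tau(C_K)+2\gamma\big)=\iota,$$
which is the stated formula.
\fim

The following lemma holds for every reduced complex curve.

\begin{lema}\label{euler}
Let $\fa\subseteq\fm$ be an ideal of finite colength. The $\Oh$-module $W=(\fa\Omega+\dd\fa)/\fa\Omega$ is not zero. If $\ell(W)=1$, then $\fa=h\Oh$ for some $h$, and $\Omega=\fm\,\dd h/h$.
\end{lema}
\pf Choose $h\in\fa$ with $\fa\tO=h\tO$, and parameters $t_i$ such that $h=t_i^{\nu_i(h)}$ on $C_i$. The derivation $\xi=h\,\dd/\dd h$ equals $\nu_i(h)^{-1}t_i\,\dd/\dd t_i$ on $C_i$. Let $\fr$ be the Jacobson radical of $\tO$. Then $\xi(\tO)\subset\fr$, each $\fr^k$ is stable under $\xi$, and $1+\xi$ is injective on $\tO/\fr^k$.

Put $\fb=h^{-1}\fa$ and $\fn=\Oh\,\xi(\fm)$, so that $\Oh\subset\fb\subset\tO$, $\fb\fn\subset\fr$ and $\Omega=\fn\,\dd h/h$. Since $\dd(hb)=(b+\xi b)\,\dd h$, the module $W$ is isomorphic to the image of the $\Oh$-linear map
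$$1+\xi\colon\ \fb\longrightarrow\tO/\fb\fn.$$
The image of $1$ is the class of $1$, which is not zero. Thus $W\neq0$.

Suppose that $\ell(W)=1$ and let $\fb'$ be the kernel of this map. Since $\fm W=0$, we have
$$\fb=\C\oplus\fb',\qquad\fm\subset\fb',\qquad\fm\subset\fb\fn,\qquad(1+\xi)\fb'\subset\fb\fn.$$
The last inclusion gives $\fb'\subset\fr$. We prove by induction that $\fn+\fb'\subset\fm+\fr^k$ for all $k\geq1$, the case $k=1$ being clear.

Assume this for $k$, and denote by a bar the image in $\tO/\fr^{k+1}$. Then $\overline{\fb'\fn}\subset\overline\fm^2$. As $\fb\fn=\xi(\fm)+\fb'\fn$ and $\xi(\fm^2)\subset\fb'\fn$, we get
$$\overline\fm\subset\overline{\fb\fn}\subset\xi(\overline\fm)+\overline\fm^2,\qquad\xi(\overline\fm^2)\subset\overline\fm^2.$$
By the inclusion on the right, $\dim(\xi(\overline\fm)+\overline\fm^2)\leq\dim\overline\fm$. Hence $\overline{\fb\fn}=\overline\fm$, and in particular $\overline\fn\subset\overline\fm$. Now $(1+\xi)\overline{\fb'}\subset\overline\fm\subset\overline{\fb'}$, and the injectivity of $1+\xi$ gives $\overline{\fb'}=\overline\fm$. This completes the induction. Since $\fr^k\subset\fm$ for large $k$, we conclude that $\fb=\Oh$ and $\fn=\fm$.
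\fim

\begin{teo}\label{ci}
If $C$ and $C_J$ are complete intersections, then $\Delta\geq1$. Equality holds if and only if $C$ is quasihomogeneous and $C_K$ is a complete intersection.
\end{teo}
\pf Let $A$ be a square matrix expressing $n-1$ generators of $\fA$ in terms of $n-1$ generators of $\fA_J$, and let $g=\det A$. The classical formula for the link of one complete intersection by another gives $\fA_K=\fA:\fA_J=\fA+\langle g\rangle$. So $\fa_J=g\Oh_J$. The inclusion $N_J\subset\Hom(\fA,\Oh_J)$ is a map of free modules with matrix $A$, hence $\gamma=\ell(\Oh_J/g\Oh_J)=\iota$.

The kernel of the projection $\pi_K\colon\Theta\to\Theta_K$ consists of the derivations of $\Oh_J$ with values in $\fa_J$. It is therefore $g\Theta_J$, of colength $\iota$ in $\Theta_J$. By Lemma \ref{linked},
$$\Delta=\ell(\Theta_K/\pi_K\Theta).$$
Put $\fa=\fa_K$. By (c), $\Theta_K=\fa:\fa\Omega_K$. The elements of $\pi_K\Theta$ preserve $\fa$, so they lie in $\fa:(\fa\Omega_K+\dd\fa)$. By (c) and Lemma \ref{euler},
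$$\Delta\geq\ell\left(\frac{\fa\Omega_K+\dd\fa}{\fa\Omega_K}\right)\geq1.$$

Suppose that $\Delta=1$. By Lemma \ref{euler}, $\fA_J/\fA$ is cyclic, so $A(0)$ has rank $n-2$. We can then choose generators of the form
$$\fA_J=\langle F_1,\ldots,F_{n-2},f\rangle,\qquad\fA=\langle F_1,\ldots,F_{n-2},fg\rangle,$$
and $\fA_K=\langle F_1,\ldots,F_{n-2},g\rangle$ is a complete intersection. On $C_K$ we have $\Omega_K=\fm\,\dd h/h$ and $\widetilde\Omega_K=\fr\,\dd h/h$, in the notation of Lemma \ref{euler}. By (a),
$$\tau(C_K)=\delta(C_K)+\ell(\fr/\fm)=2\delta(C_K)-\sharp K+1=\mu(C_K).$$
We may now exchange $J$ and $K$, so $\tau(C_J)=\mu(C_J)$ as well. By \eqref{milnor}, $\tau(C)=\mu(C)$, and $C$ is quasihomogeneous by (b).

Conversely, if $C$ is quasihomogeneous, so are $C_J$ and $C_K$. If all three are complete intersections, then (b) and \eqref{milnor} give $\Delta=1$.
\fim

\section{A counterexample for arbitrary partitions}

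We now show that the hypothesis on $C_J$ in Theorem \ref{ci} is needed. Consider
$$G=\frac{\C[x_1,\ldots,x_4,y_1,\ldots,y_4]}{\langle x_1y_1,\ldots,x_4y_4\rangle},\qquad
\fp=\langle x_1,x_2\rangle\langle x_3,x_4\rangle,\qquad\fq=\langle y_1y_2,\,y_3y_4\rangle.$$
The complete intersection $V\subset\C^8$ with ring $G$ is a union of sixteen coordinate $4$-planes. The radical ideals $\fp,\fq\subset G$ define the union $V_J$ of seven of them and the union $V_K$ of the other nine. We have $V_K=V_0\times V_0$, where $V_0\subset\C^4$ is defined by the maximal minors of
$$\begin{pmatrix}y_2&0&x_1\\0&y_1&x_2\end{pmatrix}.$$
So $V_K$ is Cohen--Macaulay. By linkage \cite{PS}, $V_J$ is Cohen--Macaulay, and $Z=V_J\cap V_K$ is Cohen--Macaulay of dimension $3$. The scheme $Z$ is reduced, and at each of its generic points $V$ consists of one plane of $V_J$ and one plane of $V_K$ crossing normally.

Call \emph{admissible} a reduced curve $C$ cut out on $V\times\C^e$, at the origin, by a sequence $\mathbf h$ of $e+3$ equations, for some $e\geq 0$. It is a complete intersection. Being generically smooth, it has no branch in the singular locus of $V\times\C^e$, hence none in $Z\times\C^e$. Its intersections $C_J$ and $C_K$ with $V_J\times\C^e$ and $V_K\times\C^e$ are Cohen--Macaulay and generically reduced. So they are reduced curves that partition the branches of $C$.

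\begin{lema}\label{admissible}
An admissible curve has $\gamma=\iota$, and so $\Delta=\ell((\Theta_J\times\Theta_K)/\Theta)-\iota$.
\end{lema}
\pf Let $Q$ be the complete local ring of $V_K\times\C^e$. The sequence $\mathbf h$ is regular on $Q$, and $\Oh_K=Q/\mathbf hQ$. Let $\fb_1,\fb_2$ be the ideals of the ambient ring generated by the equations of the two factors $V_0$. We have $\fb_1\cap\fb_2=\fb_1\fb_2$ and $(\fb_1+\fb_2)\cap\langle\mathbf h\rangle=(\fb_1+\fb_2)\langle\mathbf h\rangle$. Therefore
$$N_K=\Hom(\fb_1,\Oh_K)\oplus\Hom(\fb_2,\Oh_K)\oplus\Oh_K^{e+3}\ \subset\ \Hom(\fA,\Oh_K)=\Oh_K^4\oplus\Oh_K^{e+3}.$$

By the Hilbert--Burch resolution, $\Hom(\fb_i,Q)$ is the kernel of a map $Q^3\to Q^2$, and $\Hom(\fb_i,\Oh_K)$ is the kernel of its reduction modulo $\mathbf h$. The cokernel of the first map is the pull-back of the canonical module of $V_0$, which is a maximal Cohen--Macaulay $Q$-module. It follows that $\Hom(\fb_i,Q)$ is maximal Cohen--Macaulay, and that its reduction modulo $\mathbf h$ is $\Hom(\fb_i,\Oh_K)$.

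Thus $\gamma=\ell(E/\mathbf hE)$, where $E$ is the cokernel of the injection
$$\Hom(\fb_1,Q)\oplus\Hom(\fb_2,Q)\longrightarrow Q^4$$
given by evaluation at the $x_jy_j$. The module $E$ has depth at least $e+3$ and is supported on $Z\times\C^e$, so it is Cohen--Macaulay. It has length one at each generic point of $Z\times\C^e$, because of the normal crossing. Hence $E$ and the local ring of $Z\times\C^e$ have the same multiplicity with respect to $\mathbf h$. Both being Cohen--Macaulay, these multiplicities are $\gamma$ and $\iota$.
\fim

For a $G$-module $P$ of finite length, put $\chi(P)=\ell(0:_P\fp)+\ell(0:_P\fq)-\ell(P)$.

\begin{lema}\label{algebra}
For some $e$ there is a quotient $B$ of $G[z_1,\ldots,z_e]$, in which all monomials of degree $9$ vanish, such that $\chi(B)<0$.
\end{lema}
\pf Let $P$ be the space of pairs $(a,b)$ of polynomials in $u,v$, of degree at most $7$, having the same homogeneous part of degree $7$. Its dimension is $36+36-8=64$. Using partial derivatives, let the variables send $(a,b)$ to the following pairs:
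$$x_1,x_3:\ (a_u,0),\qquad x_2,x_4:\ (a_v,0),\qquad y_1,y_2:\ (0,b_u),\qquad y_3,y_4:\ (0,b_v).$$
These operators commute and $x_iy_j=0$. So $P$ is a $G$-module killed by $\fm_G^8$, where $\fm_G$ is generated by the variables. A pair is killed by $\fp$ exactly when $\deg a\leq1$, and then $b$ is any polynomial of degree at most $6$. It is killed by $\fq$ exactly when $b$ is in the span of $1,u,v,uv$, and then $a$ is any polynomial of degree at most $6$. Hence
$$\chi(P)=(3+28)+(4+28)-64=-1.$$
Let $B=G/\fm_G^8\oplus P^{\oplus k}$, where the second summand is an ideal of square zero, and send the $z_i$ to a basis of that summand. Monomials of degree $9$ vanish in $B$, and $\chi(B)=\chi(G/\fm_G^8)-k$ is negative for large $k$.
\fim

\begin{teo}\label{counter}
There are $\eta>0$ and reduced complete intersection curves $C=C_J\cup C_K$, with $\iota$ arbitrarily large, such that
$$\tau(C)\geq\tau(C_J)+\tau(C_K)+(2+\eta)\,\iota.$$
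\end{teo}
\pf Take $B$ and $e$ from Lemma \ref{algebra}. Let $C'$ be cut out on $V\times\C^e$ by $e+3$ general forms of degree $9$. By Bertini's theorem it is a reduced union of lines, hence admissible. We mark its invariants with a prime. Then $B=\Oh'/\fk$ for an ideal $\fk\supset\fm'^9$. For a fractional ideal $\I$ of $\Oh'$ put
$$\Delta(\I)=\ell\left(\frac{(\Oh'_J:\I_J)\times(\Oh'_K:\I_K)}{\Oh':\I}\right)-\iota'.$$
This number does not change when $\I$ is multiplied by a unit of $\K'$.

\smallskip
\noindent\emph{Step 1: the fractional ideal $\U=\Oh':\fk$ has $\Delta(\U)=\chi(B)$.} By (c), $\Oh':\U=\fk$. The canonical ideal of $\Oh'_J$ in (c) is $\fa'_J=\fq\Oh'$. For $z\in\K'_J$ we have
$$z\,\U_J\subset\Oh'_J\iff z\,\fa'_J\,\U\subset\Oh'\iff z\,\fa'_J\subset\fk,$$
and such a $z$ lies in $\Oh'_J$ because $1\in\U$. So $\Oh'_J/(\Oh'_J:\U_J)\simeq B/(0:_B\fq)$. In the same way, $\Oh'_K/(\Oh'_K:\U_K)\simeq B/(0:_B\fp)$. Since $\fk$ has colength $\iota'+\ell(B)$ in $\Oh'_J\times\Oh'_K$, the claim follows.

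\smallskip
\noindent\emph{Step 2: $\U$ is generated by logarithmic derivatives.} Let $t$ be a linear form that vanishes on no line of $C'$. It is a parameter on every branch, and $\Omega'=\fm'\,\dd t/t$. The local cohomology module $\K'/\Oh'$ is graded by the powers of $t$. By graded local duality it is the graded dual of the coordinate ring of $C'$, with socle in degree
$$4\cdot2+9(e+3)-(e+8)=8e+27.$$
So its elements killed by $\fm'^9$ involve only degrees at least $8e+19>0$. In particular, $\Oh'\subset\U\subset\Oh'+t\tO'$, and $\U$ has generators $u_1,\ldots,u_s\in1+t\tO'$. For a large integer $c$, the non-zero divisors
$$p_l=t^c\exp\left(c\int_0^t(u_l-1)\frac{\dd t}t\right),\qquad1\leq l\leq s,$$
lie in the conductor, hence in $\fm'$. They satisfy $\dd p_l/p_l=c\,u_l\,\dd t/t$, so
\begin{equation}\label{log}
\Omega'+\sum_{l=1}^s\Oh'\,\frac{\dd p_l}{p_l}=\U\,\frac{\dd t}t.
\end{equation}

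\noindent\emph{Step 3: double covers.} For $m\geq1$, let $C$ be the curve with local ring
$$\Oh=\Oh'[w_{lj}]/\langle w_{lj}^2-p_l\rangle,\qquad1\leq l\leq s,\quad1\leq j\leq m.$$
This ring is free over $\Oh'$, with basis the products $w^S=\prod_{(l,j)\in S}w_{lj}$, where $S$ runs over the $2^{sm}$ sets of pairs. It is generically \'etale over $\Oh'$, hence reduced. Thus $C$ is admissible and $\iota=2^{sm}\iota'$.

A derivation $\theta$ of $\K'$ extends uniquely to $\K$, by $\theta(w_{lj})=w_{lj}\theta(p_l)/(2p_l)$. Every derivation of $\K$ is uniquely a sum $\sum_Sw^S\theta_S$ with $\theta_S$ of this kind. Comparing coefficients in the basis $w^S$, we see that the sum preserves $\Oh$ if and only if each $\theta_S$ preserves $\Oh'$ and satisfies $\theta_S(p_l)\in p_l\Oh'$ whenever $(l,j)\notin S$ for some $j$. That is,
$$\Theta=\bigoplus_Sw^S(\Oh':\Omega^S),\qquad\mbox{where}\quad\Omega^S=\Omega'+\sum_{(l,j)\notin S}\Oh'\,\frac{\dd p_l}{p_l}.$$
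The same description holds for $C_J$ and $C_K$, with the projections of $\Omega^S$. By Lemma \ref{admissible},
$$\Delta(C_J,C_K)=\sum_S\Delta(\Omega^S).$$
There are $(2^m-1)^s$ sets $S$ that omit a pair $(l,j)$ for every $l$. For them, $\Delta(\Omega^S)=\chi(B)$ by \eqref{log} and Step 1. The other $\Omega^S$ belong to a finite list that does not depend on $m$. Hence $\Delta(C_J,C_K)/\iota$ tends to $\chi(B)/\iota'<0$ as $m\to\infty$.
\fim

These curves have very large embedding dimension, and our methods leave the following question open.\medskip

\noindent\textbf{Problem:} Does \eqref{dimca} hold for every partition of a complete intersection curve in $\C^3$?

\end{document}
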